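# Comment on the Akhmediev–Eleonskii–Kulagin ansatz: solutions of arbitrary order of the cubic and cubic-quintic nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schürmann and Serov claim that the Akhmediev–Eleonskii–Kulagin ansatz is inconsistent with the nonlinear Schrödinger equation. The ansatz confines the values of the solution, at each time, to a line. We locate the error in their claim, and then settle the consistency problem for algebraic curves of every degree. For the cubic equation, the solutions with $x$-dependent modulus are exactly those that arise from elliptic, trigonometric or rational data obeying three algebraic conditions at each pole. For the cubic-quintic equation, only travelling waves remain.

---

In a Comment [1] on an article by Chen, Pelinovsky, and White [2], Schürmann and Serov considered the nonlinear Schrödinger equation (NLSE)

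$$i\Psi_t+\tfrac12\Psi_{xx}+F(|\Psi|^2)\Psi=0,\qquad F(\rho)=a\rho+b\rho^2, \tag{1}$$

with $a=1$, $b=0$, and the ansatz of Akhmediev, Eleonskii, and Kulagin [3],

$$\Psi(x,t)=(Q(x,t)+i\delta(t))e^{i\theta(t)}. \tag{2}$$

They concluded that (1) and (2) are incompatible if $\delta_t\ne0$ and $Q_x\neq0$. In [4] they allowed for some special parameter values.

This conclusion is incorrect, as Conforti and Akhmediev [5] replied to an earlier version of it. To see why, put $z=\delta^2$. The quadratures of [2, 3] give, with constants $W$ and $H$,

$$\theta_t=W-2z,\qquad \delta_{tt}=-\delta\,(12z^2-8Wz+W^2+H).$$

Equation (1) then holds if $Q_x\not\equiv0$ and

$$Q_t=A:=-\delta(Q^2+3z-W),\qquad Q_x^2=R:=-Q^4-2(3z-W)Q^2+4\delta_tQ+3z^2-2Wz+H. \tag{3}$$

Comparing powers of $Q$ shows that $R_t+AR_Q=2A_QR$. Hence, if $Q$ solves the second equation of (3), the residual $E=Q_t-A$ obeys $Q_xE_x=Q_{xx}E$. Thus $E=h(t)Q_x$, and a $t$-dependent shift of $x$ removes it.

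The residual plotted in [1] is obtained with $Q(0,t)$ held constant, whereas $Q(0,t)$ must obey the first equation of (3). If $Q$ is even in $x$, as it is in [2], then $E$ is both even and odd, and so vanishes.

Ansatz (2) is the first member of a hierarchy. Let $\Psi$ be a real-analytic solution of (1) on a rectangle $I\times J$, with $a,b$ real and not both zero. We say that $\Psi$ has *order at most $n$* if for each $t\in J$ there is a nonzero real polynomial $P(\cdot,\cdot;t)$ of degree at most $n$ such that

$$P(\operatorname{Re}\Psi,\operatorname{Im}\Psi;t)=0\quad\text{for all }x\in I. \tag{4}$$

No regularity of $P$ in $t$ is required. The cubic case $n=1$ was solved in [3], and its full classification is due to Conte [6]. A quadratic relation was proposed in [3]; according to Sec. 4 of [6], it gives nothing new. We know of no classification for general $n$, and we give one here. Solutions whose modulus is independent of $x$ lie on circles, and we set them aside.

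Let $\Lambda\subset\mathbb C$ be a discrete subgroup, and define a field $\mathcal W_\Lambda$ as follows:

- the elliptic functions with periods $\Lambda$, if $\Lambda$ has rank two;
- the rational functions of $e^{\kappa x}$, if $\Lambda=(2\pi i/\kappa)\mathbb Z$;
- the rational functions of $x$, if $\Lambda=\{0\}$.

It is the function field of a compact surface $X_\Lambda$, obtained from $\mathbb C/\Lambda$ by adding zero, two or one points, respectively. We call these points the *ends*.

A pair $p,q\in\mathcal W_\Lambda$ with $q(x)=\overline{p(\bar x)}$ is *admissible* if $pq$ is non-constant and finite at the ends, and if at every pole $x_k\in\mathbb C$ of $p$ or $q$, with $\xi=x-x_k$,

$$p=\frac{p_0}{\xi}+p_1+p_2\xi+\dots,\qquad q=\frac{q_0}{\xi}+q_1+q_2\xi+\dots,$$

$$ap_0q_0+1=0,\qquad p_0q_1+p_1q_0=0,\qquad p_0q_2-p_2q_0=0. \tag{5}$$

**Theorem 1.** *Let $b=0$, and let $|\Psi|$ depend on $x$. Then $\Psi$ has finite order if and only if, at some time $t_0\in J$, the pair $(\Psi,\bar\Psi)$ is the restriction of an admissible pair. In that case:*

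*(i) $\Psi(\cdot,t)\in\mathcal W_\Lambda$ for every $t\in J$, with one and the same $\Lambda$.*

*(ii) If the order is $n$, the admissible pair can be chosen with at most $2n$ poles modulo its full group of periods.*

*Moreover, every admissible pair is the initial value of a solution of finite order, defined for short times on any compact interval free of poles.*

**Theorem 2.** *Let $b\ne0$, and let $|\Psi|$ depend on $x$. If $\Psi$ has finite order, then $\Psi=e^{i\omega t}f(x-ct)$ with real constants $\omega$ and $c$.*

For the proofs, write $p=\Psi$ and $q=\bar\Psi$, both continued to complex $x,t$. Let $m\in\{1,2\}$ be the degree of $F$, and $F_m$ its leading coefficient. Put

$$\rho=pq,\quad \ell=\frac{\rho_x}{2\rho},\quad u=\frac1{2i}\Big(\frac{p_x}p-\frac{q_x}q\Big),\quad j=\rho u,\quad S=F(\rho)+\tfrac12(\ell_x+\ell^2).$$

The NLSE reads

$$p_t=\mathcal P:=i(\tfrac12p_{xx}+Fp),\qquad q_t=\mathcal Q:=-i(\tfrac12q_{xx}+Fq). \tag{6}$$

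For arbitrary $p$ and $q$ we have the identities

$$\frac{\mathcal P}p+\frac{\mathcal Q}q=-\frac{j_x}\rho,\qquad \frac1{2i}\Big(\frac{\mathcal P}p-\frac{\mathcal Q}q\Big)=S-\frac{u^2}2. \tag{7}$$

At a simple pole of both $p$ and $q$, conditions (5) are equivalent to

$$a\rho=-\xi^{-2}+O(1),\qquad u=u(x_k)+O(\xi^2). \tag{8}$$

In Steps 1–4 we assume that $\Psi$ has order $n$ and that $\rho_x\not\equiv0$.

*Step 1: reduction to a quadrature.* We work in the field of meromorphic germs at a point of $I\times J$. Let $\mathcal C$ be the subfield of germs independent of $x$.

By (4), the $x$-Wronskian of the monomials in $p,q$ of degree at most $n$ vanishes. These monomials are therefore linearly dependent over $\mathcal C$. Since $p_x$ and $q_x$ are nonzero, $L=\mathcal C(p,q)$ is an extension of $\mathcal C(p)$ of degree at most $n$. We claim that

$$p_x^2\in L. \tag{9}$$

Use $(p,t)$ as independent variables. Let a prime denote $\partial/\partial p=p_x^{-1}\partial_x$, and let $T=\partial_t-p_t\,\partial/\partial p$. These two derivations commute and map $L$ into itself.

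Put $G=p_xq_x$ and $g=1/q'\in L$, so that $p_x^2=gG$. Substitute

$$p_{xx}=\tfrac12(p_x^2)',\qquad q_{xx}=q''p_x^2+\tfrac12q'(p_x^2)',\qquad q_t=Tq+q'p_t$$

into (6). This gives

$$G'=\gamma:=2i\,Tq-2F\rho',\qquad p_t=\tfrac i4g'G+B,\qquad B:=\tfrac i4g\gamma+iFp, \tag{10}$$

with $\gamma,B\in L$. The identity $\partial_t(p_x^2)=2p_x^2(p_t)'$ reads $T(gG)+p_t(gG)'=2gG(p_t)'$. By (10) it becomes

$$TG=\alpha G^2+\beta G-B\gamma,$$

$$\alpha=\frac{i\,(2gg''-g'^2)}{4g},\qquad \beta=\tfrac i2(g\gamma)'+2i(Fp)'-\frac{iFpg'+Tg}{g}.$$

Differentiating with respect to $p$, we obtain

$$\alpha'G^2+(2\alpha\gamma+\beta')G+\beta\gamma-(B\gamma)'-T\gamma=0. \tag{11}$$

Suppose that $G$ is transcendental over $L$. Then (11) gives $\alpha'=0$ and $2\alpha\gamma+\beta'=0$, so $2\alpha G+\beta\in\mathcal C$. This forces $\alpha=0$ and $\beta'=0$.

From $2gg''=g'^2$ it follows that $g'''=0$, and that $g$, as a polynomial in $p$ of degree at most two, has zero discriminant. If $g\in\mathcal C$, then $q$ is linear in $p$. Then $\gamma$ and $G$ are polynomials in $p$, which is a contradiction. Otherwise

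$$g=-(p-c)^2/r,\qquad (p-c)(q-d)=r,\qquad c,d,r\in\mathcal C,\quad r\ne0.$$

Subtract from the second relation its complex conjugate. Since $1,p,q$ are linearly independent over $\mathcal C$, we find $d=\bar c$. As $\rho\notin\mathcal C$, it follows that $d\neq0$. For $p\to\infty$ we then have $\gamma=-2F_md^{m+1}p^m+O(p^{m-1})$, and hence

$$\beta=i(m+2)F_md^{m+1}r^{-1}p^{m+1}+O(p^m).$$

This contradicts $\beta'=0$.

Thus $G$ is algebraic over $L$. Let $G^s+l_1G^{s-1}+\dots=0$ be its minimal equation. Its derivative has lower degree in $G$, so $s\gamma+l_1'=0$. Hence $sG+l_1\in\mathcal C$, so $G\in L$, and (9) follows.

*Step 2: local expansions.* By (9) and (10), $L(p_x)$ is a finite extension of $\mathcal C(p)$ that is closed under $\partial_x$ and $\partial_t$. For fixed $t$, let $X_t$ be the compact Riemann surface with function field $\mathbb C(p,q,p_x)$. Mark on it the branch points of $p$, and the zeros and poles of $p,q,p_x$ and of $p_t$ (if $p_t\not\equiv0$).

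Choose a real $t_0$ near the base point, outside the discrete set of times at which the defining equations degenerate or marked points merge. For $t$ near $t_0$, each marked point has a local coordinate $w=(p-e(t))^{1/r}$ or $w=p^{-1/r}$, with $e$ holomorphic. By Puiseux's theorem with a parameter, our functions are Laurent series in $w$ with coefficients holomorphic in $t$. We choose $t_0$ so that the leading coefficients do not vanish. Equations (6) persist under this analytic continuation.

The closed form $dx=(dp-p_t\,dt)/p_x$ is holomorphic and nonzero on $X_t$ away from the marked points. Near a marked point, $dx=(dw-\tau\,dt)/\sigma$, where $\sigma=w_x$ and $\tau=w_t$. Closedness means

$$\partial_t(1/\sigma)\big|_w+\partial_w(\tau/\sigma)=0. \tag{12}$$

Suppose first that $dx$ has a pole at the point. Then $\sigma=O(w)$, and (12) gives $\tau=O(w)$. So neither $\partial_x$ nor $\partial_t$ lowers the order of a series in $w$. Hence $p_x/p$, $q_x/q$ and $F(\rho)=-(ip_t+\frac12p_{xx})/p$ are finite there. Consequently,

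$$\rho,\ \ell,\ u\ \text{ and their $x$-derivatives are finite at the poles of }dx. \tag{13}$$

Suppose next that $dx$ is holomorphic at the point, and put $\xi=\int_0^w dw/\sigma$. Then $\xi_x=1$, and $\xi_t=:-\dot x_k(t)$ depends on $t$ only. Now $p$ and $q$ are Puiseux series in $\xi$, with leading terms $p_0\xi^\mu$ and $q_0\xi^\nu$, say. A time derivative lowers exponents by at most one.

If $m(\mu+\nu)<-2$, nothing in (6) balances the nonlinear term, so this case does not occur.

If $m(\mu+\nu)>-2$, then $\mu(\mu-1)=\nu(\nu-1)=0$. A least non-integer exponent $r$ in $p$ or $q$ would produce a term $r(r-1)\xi^{r-2}$ that nothing cancels. So $p$ and $q$ are power series in $\xi$.

If $m(\mu+\nu)=-2$, then

$$\mu(\mu-1)=\nu(\nu-1)=-2F_m(p_0q_0)^m. \tag{14}$$

Since $\mu+\nu\ne1$, this gives $\mu=\nu=-1/m$. Write

$$p=p_0\xi^{-1/m}(1+\dots),\qquad q=q_0\xi^{-1/m}(1+\dots). \tag{15}$$

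Let $r$ be the least non-integer exponent in the two brackets, with coefficients $C_1$ and $C_2$. Since $2/m$ is an integer, (6) gives

$$r(r-1-2/m)\,C_i=(1+1/m)(C_1+C_2),\qquad i=1,2.$$

The determinant of this system is $r(r+1)(r-1-2/m)(r-2-2/m)$. It has only integer roots, so $C_1=C_2=0$. Hence the brackets in (15) are power series in $\xi$.

*Step 3: the global form.* Let $\mathcal E$ be the subfield of $\mathbb C(X_t)$ generated by $p,q$ (if $m=1$) or by $\rho,j$ (if $m=2$), together with their $x$-derivatives. Let $Y$ be its Riemann surface. The form $dx=d\rho/\rho_x$ is defined on $Y$.

Take a point of $Y$ where $dx$ is holomorphic. By Step 2, every element of $\mathcal E$ is a Laurent series in $\xi$ there. This applies in particular to a uniformizer, so $\xi$ has a simple zero. Thus $dx$ has no zeros on $Y$.

The degree of $dx$ is twice the genus minus two, which leaves three possibilities:

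- $Y$ is a torus, and $dx$ is holomorphic;
- $Y$ is a sphere, and $dx=dy/(\kappa y)$ in a suitable coordinate $y$;
- $Y$ is a sphere, and $dx=dy$.

Let $\Lambda$ be the group of periods of $dx$ on $X_t$ with the poles of $dx$ removed. It has finite index in the corresponding group for $Y$. It is independent of $t$, because $dx$ is closed. We conclude that

$$\mathcal E\subset\mathcal W_\Lambda\quad\text{for all $t$ near }t_0. \tag{16}$$

The ends correspond to the poles of $dx$, so (13) holds there. The poles $x_k(t)$ of $\rho$ depend holomorphically on $t$. After moving $t_0$ slightly, we may assume that they remain distinct modulo $\Lambda$.

*Step 4: necessity in Theorem 1.* Let $m=1$. By (14) and (15), $p$ and $q$ have the same poles in $\mathbb C$, all simple, and $ap_0q_0=-1$. So $u$ and $p_t/p-q_t/q$ are regular at each pole. By (7), $S$ is regular there too.

Writing $a\rho=-\xi^{-2}(1+\lambda\xi+\dots)$ gives $S=-3\lambda/(2\xi)+O(1)$. Hence $\lambda=0$ for all $t$ near $t_0$. The first identity in (7) now gives

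$$\partial_\xi\big(\rho\,(u-\dot x_k)\big)=-\partial_t\rho\big|_\xi=O(1),$$

so $u=\dot x_k+O(\xi^2)$. This is (8). Together with (13) and (16), it shows that the pair is admissible at $t_0$.

Here $X_t=Y=X_\Lambda$, so $\Lambda$ is the full period group of the pair. By (9), $p$ has degree at most $2n$ on $X_t$. This proves (ii).

*Step 5: sufficiency in Theorem 1.* Let $b=0$. We begin with a local computation. Let $p,q$ be any Laurent series obeying (8), and put

$$c_k=u(x_k),\qquad \hat p=\mathcal P+c_kp_x,\qquad \hat q=\mathcal Q+c_kq_x.$$

Write $\sqrt{-a\rho}=v=\xi^{-1}+v_1\xi+v_2\xi^2+v_3\xi^3+\dots$. Then

$$S=\frac{v_{xx}}{2v}-v^2=-3v_1-2v_2\xi+O(\xi^3),$$

because the terms in $\xi^2$ cancel. Hence (7) gives

$$\frac{\hat p}p+\frac{\hat q}q=O(\xi^2),\qquad \frac1{2i}\Big(\frac{\hat p}p-\frac{\hat q}q\Big)=\frac{c_k^2}2-3v_1-2v_2\xi+O(\xi^3). \tag{17}$$

So $\hat p$ and $\hat q$ have at most simple poles. The variation $(\hat p,\hat q)$ changes $\rho$ by $O(1)$ and $u$ by $-2v_2+O(\xi^2)$. It therefore preserves (8), and hence (5), to first order.

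Now take an admissible pair $(p^\circ,q^\circ)$ with $N$ poles modulo $\Lambda$. Note that $N\geq1$, since $p^\circ q^\circ$ is non-constant and finite at the ends. Let $x_1,\dots,x_N$ be points near these poles. Let $V_s\subset\mathcal W_\Lambda$ consist of the functions that have

- poles of order at most $s$ at the $x_k$, and no other poles in $\mathbb C/\Lambda$;
- order at least that of $p^\circ$ at each end.

Define $\tilde V_s$ in the same way from $q^\circ$.

The divisors defining $V_1$ and $\tilde V_1$ have degree $N\ge1$ on a torus. On a sphere they have degree at least $0$, since $p^\circ,q^\circ\ne0$. By Riemann–Roch, the dimensions of all these spaces are independent of the $x_k$, and they grow by $N$ when $s\geq1$ grows by one. The spaces thus form holomorphic vector bundles. Moreover, the coefficients of $\xi^{-2}$ and $\xi^{-3}$ at all poles can be prescribed freely in $V_3$ and in $\tilde V_3$.

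Let $M$ be the manifold of data $(x_1,\dots,x_N;p,q)$ near the given ones, with $p\in V_1$ and $q\in\tilde V_1$. By counting dimensions, its tangent vectors with pole velocities $c_k$ are exactly the pairs $(\dot p,\dot q)\in V_2\times\tilde V_2$ for which $\dot p+c_kp_x$ and $\dot q+c_kq_x$ have at most simple poles at $x_k$. On $M$ the product $pq$ is finite at the ends, so $(\mathcal P,\mathcal Q)\in V_3\times\tilde V_3$.

We define a holomorphic vector field on $M$ as follows. Take $c_k=u(x_k)$. Obtain $(\dot p,\dot q)$ from $(\mathcal P,\mathcal Q)$ by subtracting a correction that removes the $\xi^{-3}$ and $\xi^{-2}$ terms of $\hat p,\hat q$ at every pole. We choose this correction linear in the removed coefficients.

Let $\Phi$ be the vector of the $3N$ left sides in (5). At each pole, the three left sides can replace $q_0,q_1,q_2$ as coordinates on the space of Laurent coefficients. So a holomorphic function of finitely many such coefficients that vanishes under (5) is a combination of these left sides, with holomorphic coefficients.

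By (17), this applies to the removed coefficients, and hence to the correction. It also applies to the variation of $\Phi$ computed from the remaining coefficients of $\hat p,\hat q$. Along the vector field, therefore,

$$\dot\Phi=\mathcal B\,\Phi$$

with a holomorphic matrix $\mathcal B$. On the trajectory through $(p^\circ,q^\circ)$ we get $\Phi\equiv0$. The correction then vanishes, and the trajectory solves (6).

System (6) determines all $t$-derivatives of an analytic solution from its initial value, so such solutions are unique. Comparison with the conjugate solution shows that $q=\bar p$ for real $x,t$. Uniqueness also shows that any $\Psi$ with the given initial value coincides with $p$ for $t$ near $t_0$.

For these $t$, the functions $p$ and $q$ have degrees at most some $D$ on $X_\Lambda$. They thus satisfy a relation of degree at most $2D$. The Wronskian of the corresponding monomials is analytic, so it vanishes on all of $I\times J$. Hence $\Psi$ has finite order.

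Finally, let $V$ be the space of functions on $X_\Lambda$ with at most one pole, of order at most $D+1$, at a fixed point not lying over $I$. By Riemann–Roch, every function of degree at most $D$ is a quotient of two elements of $V$. So the Wronskian of a basis of $V$, together with $\Psi$ times that basis, vanishes for $t$ near $t_0$, and hence for all $t\in J$. This gives (i), and Theorem 1 is proved.

*Step 6: proof of Theorem 2.* Let $m=2$. By (13)–(16), $\rho$ and $j$ belong to $\mathcal W_\Lambda$ and are finite at the ends. The poles of $\rho$ are simple, with residues $\varepsilon_k$ satisfying $\varepsilon_k^2=-3/(8b)$. The function $j$ has at most simple poles, at the same points.

From (6) and (7) we obtain the conservation laws

$$\rho_t+j_x=0,\qquad j_t+\Pi_x=0,\qquad \Pi=\frac{j^2}\rho-\frac\rho4(\log\rho)_{xx}-\frac a2\rho^2-\frac{2b}3\rho^3. \tag{18}$$

By the first law, the residue of $j$ at $x_k$ is $\varepsilon_k\dot x_k$. By the second, this residue is constant, since $\Pi_x$ has no residues. Thus each pole moves with a constant velocity $c_k$.

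Let $Z(x)$ be Weierstrass' $\zeta(x)$, $\frac\kappa2\coth\frac{\kappa x}2$, or $1/x$, according to the rank of $\Lambda$. Put $Z_k=Z(x-x_k(t))$. Then

$$\rho=\rho_*(t)+\sum_k\varepsilon_kZ_k,\qquad j=j_*(t)+\sum_k\varepsilon_kc_kZ_k. \tag{19}$$

The first law in (18) gives $\dot\rho_*=0$. The second gives

$$\Pi=\sum_k\varepsilon_kc_k^2Z_k-x\,\frac{dj_*}{dt}+\Pi_*(t).$$

Since $\Pi$ lies in $\mathcal W_\Lambda$ and is finite at the ends, $dj_*/dt=0$. In the elliptic case this follows from Legendre's relation. Formulas (19) therefore continue meromorphically to all $(x,t)\in\mathbb C^2$, and there

$$\Pi-\sum_k\varepsilon_kc_k^2Z_k\quad\text{is independent of }x. \tag{20}$$

Suppose that two velocities differ. Then $r\ge2$ poles meet, modulo $\Lambda$, at some complex point $(x_*,t_*)$. Their velocities are pairwise distinct, since the poles are distinct near $t_0$.

Put $x=x_*+\eta y$ and $t=t_*+\eta$, and let $\eta\to0$. Then

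$$\eta\rho\to\varrho(y)=\sum\frac{\varepsilon_k}{y-c_k},$$

where the sum runs over the colliding poles. The quantities $\eta j$ and $\eta Z_k$ remain bounded. Multiplying (20) by $\eta^3$, we find that

$$\tfrac14\varrho\,(\log\varrho)_{yy}+\tfrac23b\varrho^3$$

is independent of $y$. It tends to zero at infinity, so

$$(\log\varrho)_{yy}=-\tfrac83b\varrho^2. \tag{21}$$

A zero of $\varrho$ would give a pole on the left side of (21) only. Hence $\varrho=\mathrm{const}/\prod(y-c_k)$. As $y\to\infty$, the left side of (21) behaves like $r/y^2$, while the right side is $O(y^{-2r})$. So $r=1$, which is a contradiction.

All $c_k$ thus have a common value $c$. By (19), $\rho$, $u$ and $S$ depend on $x-ct$ only, and $c$ is real because $\rho$ is real and non-constant on $I\times J$.

For the phase $\varphi$ of $\Psi$ we have $\varphi_x=u$ and $\varphi_t=S-u^2/2$. So $\varphi_t+c\varphi_x$ depends only on $x-ct$. Its $x$-derivative is $u_t+cu_x=0$, so it equals a constant $\omega$. Hence $\Psi_t+c\Psi_x=i\omega\Psi$ locally, and by analyticity on all of $I\times J$. This proves Theorem 2.

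Three consequences of Theorem 1 may be noted.

First, the curve traced by $\Psi(\cdot,t)$ has geometric genus at most one, whatever its degree.

Second, for $a>0$ an admissible pair has no real poles, since $p_0q_0=|p_0|^2$ at such a pole.

Third, the orders that occur are unbounded. Take the Akhmediev breather with wave number $K$, and apply a Galilean boost with velocity $K/r$, $r\in\mathbb N$. The result is rational in $e^{iKx/r}$ and has $2r$ poles per primitive period. By (ii), its order is at least $r$.

To conclude, the cubic NLSE is consistent with ansatz (2), and its solutions of every finite order are characterized by the finite algebraic system (5). Non-existence of the kind sought in [1] does hold once a quintic term is present. It then holds for curves of every degree, with travelling waves and $x$-independent moduli as the only exceptions.

## Note

The consistency of (3) is known [3, 5, 6]. The results claimed as new are Theorems 1 and 2.

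Several tools are classical. Step 1 uses an argument of Liouville–Ostrowski type. The exponents in Step 2 are those of the Painlevé test, for which see [7] in the cubic case. Step 3 follows the Briot–Bouquet theory of first-order equations [8]. Conditions such as (5) go back to the locus of Airault, McKean, and Moser [9] and to Krichever's pole dynamics [10]. Rational solutions of the NLSE were constructed in [11], and the elliptic algebro-geometric AKNS potentials were characterized in [12]. In [9–12] the rational or elliptic form is assumed from the start, whereas here it is deduced from (4).

We have not treated non-analytic solutions, nor Conte's constraints involving $\Psi_x$ [6]. Step 1 is valid for every non-constant polynomial $F$, but Step 2 requires $2/m$ to be an integer. We do not know whether Theorem 2 holds for $\deg F\ge3$.

## References

[1] H. W. Schürmann and V. Serov, arXiv:2508.01619 (2025).

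[2] J. Chen, D. E. Pelinovsky, and R. E. White, Phys. Rev. E **100**, 052219 (2019).

[3] N. N. Akhmediev, V. M. Eleonskii, and N. E. Kulagin, Theor. Math. Phys. **72**, 809 (1987).

[4] H. W. Schürmann and V. Serov, arXiv:2604.13838 (2026).

[5] M. Conforti and N. Akhmediev, arXiv:2209.05892 (2022).

[6] R. Conte, *Explicit breather solution of the nonlinear Schrödinger equation*, arXiv:2104.06205 (2021).

[7] D. V. Chudnovsky, G. V. Chudnovsky, and M. Tabor, Phys. Lett. A **97**, 268 (1983).

[8] E. L. Ince, *Ordinary Differential Equations* (Dover, New York, 1956), Ch. XIII.

[9] H. Airault, H. P. McKean, and J. Moser, Commun. Pure Appl. Math. **30**, 95 (1977).

[10] I. M. Krichever, Funct. Anal. Appl. **14**, 282 (1980).

[11] V. M. Eleonskii, I. M. Krichever, and N. E. Kulagin, Dokl. Akad. Nauk SSSR **287**, 606 (1986).

[12] F. Gesztesy and R. Weikard, Acta Math. **181**, 63 (1998).
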